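\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Spin sidebands of trapped one-dimensional quantum mixtures at large particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form, at large particle number $N$, the spin sidebands in the spectral function of strongly repulsive one-dimensional Bose mixtures in a harmonic trap. For every trap level and every momentum $0<|k|<k_F$ we derive the dispersion, the absolute weight and the line shape, with an error bound. Two ingredients hold for bosons and fermions with any number of components: the form factors of all excited manifolds follow exactly from that of the ground manifold, and the coupled spin chains of a degenerate manifold separate as $N$ grows. In units of the central exchange coupling, the bosonic band has width $4$, but the line at fixed momentum has width of order $1/\ln N$. The band of balanced spin-$1/2$ fermions has width $(64\ln2/15\pi)N$, but its spectral weight is confined to a window of order at most $\ln N$.
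\end{abstract}
\maketitle

Atoms with strong contact repulsion cannot pass each other in one dimension. Their internal states then form a Heisenberg chain whose couplings are set by the trap~\cite{Deu,Vol}. Adding or removing an atom excites both this chain and the density of the cloud, so the spectral function probes magnetism without a lattice.

For uniform systems this function has been studied with factorized wave functions~\cite{Penc} and by bosonization~\cite{ZCG,MF}. Bosonization gives the magnon threshold of a Bose mixture and its exponent, but not its amplitude. In a trap, determinant formulas exist for the spin-incoherent regime, where the exchange energy is not resolved~\cite{Patu}, and large-$N$ field correlations are known for spinless bosons~\cite{Gangardt,BD}.

Capuzzi, Vignolo, Minguzzi and Musolino recently treated the trapped spin-coherent regime~\cite{CVMM}. They wrote the spectral function as an exact sum over form factors and evaluated it for $N=10$ in a harmonic trap, finding a spin sideband on each step of the oscillator ladder. The two lowest bosonic bands were observed to follow the magnon dispersion of a uniform chain with the central coupling $J_c$. The bandwidths were estimated from trial states as $4J_c$ for bosons and about $NJ_c$ for fermions. No formula was obtained for the weights, the line shapes, or the dispersion of the higher bosonic bands. These bands involve coupled spin chains, which the trap symmetries separate only in the four lowest manifolds~\cite{YP}.

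In this Letter we evaluate the form-factor sum at large $N$. We first reduce every excited manifold to the ground manifold, for both statistics. We then solve for the bosonic sidebands. Finally we determine both bandwidths and show that almost all of the fermionic band carries negligible weight. Complete derivations are given in the appendices.

\textit{Model.} -- We consider bosons or fermions with any number of components and a spin-independent interaction $g\delta(x-y)$ in a harmonic trap, in units $\hbar=m=\omega_0=1$. As in Ref.~\cite{CVMM}, energies are taken to first order in $1/g$ and weights to zeroth order. The limit $g\to\infty$ thus precedes $N\to\infty$.

The orbital ground state of $M$ atoms is $\Phi_M\propto\prod_{a<b}(x_b-x_a)e^{-\sum_ax_a^2/2}$, normalized on $x_1<\dots<x_M$. For $M\ge n$, the manifold of energy $M^2/2+n$ has a real orthonormal basis $\Phi_M^\lambda=S_\lambda\Phi_M$. Here $S_\lambda$ is a symmetric polynomial and $\lambda$ runs over the partitions of $n$. The energy shifts in this manifold are the eigenvalues of~\cite{YP,CVMM}
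\begin{align}
\hat H_n^{(M)}&=-\sum_{i=1}^{M-1}\hat J_i\otimes(1\pm\hat P_{i,i+1}),\label{H}\\
(\hat J_i)_{\lambda\lambda'}&=\frac1g\int_{x_i=x_{i+1}}\partial_i\Phi_M^\lambda\,\partial_i\Phi_M^{\lambda'}.\label{J}
\end{align}
The upper sign is for bosons, $\hat P_{i,i+1}$ exchanges two spins, and the integral runs over the $M-1$ independent ordered coordinates. For $n=0$ the couplings are numbers $J_i^{(M)}$, with sum $\mathcal J_M$.

The initial state is $\Phi_N\otimes\chi$, with $\hat H_0^{(N)}\chi=E_\chi\chi$. Acting with $\int dx\,e^{ikx}\hat\Psi_\sigma^\dagger(x)$ and projecting on the $n$th manifold gives
\begin{align}
v_n&=\sum_\lambda\sum_{j=1}^{N+1}(\pm1)^{j-1}u_j^\lambda\;\Phi_{N+1}^\lambda\otimes a_j^\dagger\chi,\label{v}\\
u_j^\lambda&=\int_{x_1<\dots<x_{N+1}}e^{ikx_j}\,\Phi_{N+1}^\lambda(\bm x)\,\Phi_N(\bm x\setminus x_j),\label{u}
\end{align}
where $a_j^\dagger$ inserts a spin $\sigma$ at position $j$. The $n$th sideband is
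\begin{equation}
\mathcal A_n(k,\epsilon)=\langle v_n|\delta(\epsilon-\hat H_n^{(N+1)}+E_\chi)|v_n\rangle,\label{A}
\end{equation}
at frequency $\omega=N+\frac12+n+\epsilon$. Removal sidebands, at $\omega=N-\frac12-n-\epsilon$, are defined in the same way with $a_j$, $\hat H_n^{(N-1)}$ and the overlap of $\Phi_N(\bm x)$ with $\Phi^\lambda_{N-1}(\bm x\setminus x_j)$.

The cloud radius and the central Fermi momentum $k_F$ both equal $R=\sqrt{2N}$. We set
\begin{equation}
\xi=\frac xR,\qquad q=\frac kR,\qquad J_c=\frac{R^3}{3\pi g}.
\end{equation}
We keep $n$ and $q$ fixed as $N\to\infty$, and $\eta>0$ denotes an arbitrarily small exponent. Constants may depend on these three numbers, but not on $N$ or $g$.

\textit{Reduction of the excited manifolds.} -- The following two results hold for both statistics (Appendix~\ref{appA}). First, for $M=N\pm1$,
\begin{equation}
\sum_i\big\|\hat J_i-J_i^{(M)}\big\|\le C\,\frac{J_c}{N}.\label{dec}
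\end{equation}
Hence $\hat H_n^{(M)}$ differs in norm by $O(J_c/N)$ from independent copies of the ground-manifold chain. The order is optimal, since the breathing mode multiplies all couplings by $1+3/[2(M^2-1)]$~\cite{YP}.

Second, let $f_j(x)$ be the ground-manifold form factor, that is, the integral of $\Phi_{N+1}(\bm x)\Phi_N(\bm x\setminus x_j)$ at fixed $x_j=x$. Then, exactly at finite $N$,
\begin{equation}
u_j^\lambda=\int dx\,e^{ikx}\,\Pi_\lambda(\xi,q)\,f_j(x).\label{red}
\end{equation}
The polynomial $\Pi_\lambda$ has degree at most $n$, does not depend on $j$, and is given by a finite recursion. If $\lambda$ has $r_m$ parts equal to $m$, then in a suitable basis
\begin{equation}
\Pi_\lambda=\prod_{m\ge1}\frac{[T_m(\xi)+iqU_{m-1}(\xi)]^{r_m}}{\sqrt{m^{r_m}r_m!}}+O(N^{-1})\label{Pi}
\end{equation}
coefficient by coefficient, where $T_m$ and $U_m$ are the Chebyshev polynomials.

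\textit{Spectra for Bose mixtures.} -- In the bosonic ground state $\chi$ is fully symmetric. Let $\nu<1$ be the fraction of atoms in the component $\sigma$. Removing an atom leaves the spins symmetric, so magnons appear only on addition.

Our main result is that, for every $n\ge0$ and $0<|q|<1$,
\begin{multline}
\int d\epsilon\,e^{-i(\epsilon-\epsilon_{\rm th})\tau}\mathcal A_n(k,\epsilon)\\
=(1-\nu)\int_{\xi^2<1-q^2}d\xi\;w_n(\xi)\,e^{-i\Omega(\xi)\tau}\\
+O\big(N^{-(1+q^2)/4+\eta}\big),\label{main}
\end{multline}
uniformly for times $J_c|\tau|\le N^{q^2/4}$ (Appendices~\ref{appB}--\ref{appD}). The threshold is $\epsilon_{\rm th}=-2(\mathcal J_{N+1}-\mathcal J_N)$. With $\beta=q/(2\sqrt{1-\xi^2})$ and the Barnes function $G$,
\begin{align}
\Omega(\xi)&=2J_c(1-\xi^2)^{3/2}(1-\cos2\pi\beta),\label{Om}\\
w_n(\xi)&=\frac{[G(\frac32+\beta)G(\frac32-\beta)]^2\,Z_n(\xi)}{(1-\xi^2)^{1/4}\,[8N(1-\xi^2)^{3/2}]^{2\beta^2}}.\label{w}
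\end{align}
The trap level enters only through the coefficients of
\begin{equation}
\sum_{n\ge0}Z_n(\xi)s^n=\frac{[(1+s)^2-4s\xi^2]^{\beta^2-1/4}}{(1-s)^{2\beta^2+1/2}}.\label{Z}
\end{equation}
Each point of the cloud thus contributes a magnon of energy $\Omega(\xi)$, with a weight set by the orthogonality catastrophe of the density modes.

At $\tau=0$, Eq.~\eqref{main} gives the weight of the sideband,
\begin{equation}
W_n\simeq(1-\nu)\sqrt{\frac{2\pi}{q^2\ln N}}\;\frac{[G(\frac{3+q}2)G(\frac{3-q}2)]^2}{(8N)^{q^2/2}}\,Z_n(0),\label{W}
\end{equation}
where $\simeq$ means that the ratio tends to one. The error in Eq.~\eqref{main} is smaller than $W_n$ by a power of $N$. The relative weights have no free parameter; for example, $W_1/W_0\to q^2$ and $W_2/W_0\to(1+q^4)/2$. At large $n$, Eq.~\eqref{Z} gives $Z_n(0)\simeq n^{(q^2-1)/2}/\Gamma(\frac{1+q^2}2)$. This reproduces both the exponent and the Gamma function found by bosonization for the uniform gas~\cite{MF}.

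The factor $N^{-2\beta^2}$ confines the weight to $|\xi|\sim1/\sqrt{\ln N}$. This explains why the center of the trap fixes the dispersion, and shows that it does so on every trap level. Define the detuning\footnote{Equation (11) of Ref.~\cite{CVMM} is printed with the opposite sign of the magnon energy. With the Hamiltonian~\eqref{H}, the magnons lie above the ferromagnetic line.}
\begin{equation}
\Delta=\epsilon_{\rm th}+2J_c(1-\cos\pi q)-\epsilon .
\end{equation}
In the sense of convergence of the distribution of $\Delta/\gamma$,
\begin{align}
\frac{\mathcal A_n(k,\epsilon)}{W_n}&\to\frac{e^{-\Delta/2\gamma}}{\sqrt{2\pi\gamma\Delta}}\quad(\Delta>0),\label{shape}\\
\gamma&=\frac{J_c}{\ln N}\,\frac{3(1-\cos\pi q)-\pi q\sin\pi q}{q^2}>0.\label{gam}
\end{align}
The line is one-sided. It has an inverse-square-root edge at the central magnon energy and a tail toward lower frequency.

\textit{Widths of the spin bands.} -- We define the bandwidth as the energy range of the final states allowed by symmetry. For Bose mixtures and for balanced spin-$1/2$ fermions, on every trap level (Appendix~\ref{appF}),
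\begin{equation}
\Delta\omega_{\rm B}\simeq4J_c,\qquad\Delta\omega_{\rm F}\simeq\frac{64\ln2}{15\pi}\,NJ_c .\label{bw}
\end{equation}
This confirms the bosonic estimate of Ref.~\cite{CVMM} and replaces the fermionic prefactor $1$ by $0.94$.

The fermionic band is extensive, but its spectral weight is not spread over it. For either statistics, any number of components, any spin eigenstate $\chi$, and both addition and removal,
\begin{equation}
\int_{|\epsilon|\ge\Lambda J_c}d\epsilon\,\mathcal A_n(k,\epsilon)\le C\,N^{3/2}e^{-c\Lambda}\label{tail}
\end{equation}
for all $k$ and all $\Lambda>0$. Here $C$ depends only on $n$, and $c>0$ is an absolute constant (Appendix~\ref{appE}).

The difficulty in Eq.~\eqref{tail} is that adding one atom changes every coupling of the chain. We control this change through the inequalities
\begin{equation}
J_i^{(M+1)}\ge J_i^{(M)},\qquad J_{i+1}^{(M+1)}\ge J_i^{(M)},\label{mono}
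\end{equation}
which imply that the changes add up to $O(J_c)$ in absolute value.

By Eq.~\eqref{tail}, for any $r$ the weight outside a window of order $J_c\ln N$ is below $N^{-r}$. The visible width of a fermionic sideband is therefore at most of order $N^{3/2}\ln N/g$, although its bandwidth grows as $N^{5/2}/g$.

\textit{Conclusions.} -- We have turned the finite-$N$ form-factor sum for harmonically trapped Bose mixtures into a closed large-$N$ formula, valid on each trap level. For both statistics, the coupled chains separate and the spectral weight stays within $O(J_c\ln N)$ of the trap level. The factor $N$ between the fermionic and bosonic bandwidths therefore does not carry over to the measured lines.

The fermionic line shape, momenta $|k|\ge k_F$, and levels $n$ that grow with $N$ remain open. We have not tested the formulas numerically. Since Eqs.~\eqref{W} and~\eqref{shape} are approached only logarithmically, Eq.~\eqref{main} is the form to compare with data.

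\onecolumngrid
\appendix

\section{Excited manifolds: Form factors and couplings}\label{appA}

We derive Eqs.~\eqref{dec}--\eqref{Pi} using the loop equations of random matrix theory~\cite{Joh}, applied to one ordering of the particles at a time.

In this appendix $\xi_a=x_a/\sqrt{2M}$. Let $d\mu=\frac2\pi\sqrt{1-\xi^2}\,d\xi$ be the semicircle law, let $X=\sum_{a=1}^M\delta_{\xi_a}-M\mu$, and write $X(\varphi)=\int\varphi\,dX$. We use the variables $t_m=X(T_m)$ and assign degree $m$ to $t_m$. Since $X(1)=0$, the integral $X(\varphi)$ of a polynomial is a linear combination of the $t_m$ with $m\le\deg\varphi$.

Three weights occur. Each has the form $\mathcal W\propto\prod_{a<b}|\xi_a-\xi_b|^{2e_ae_b}e^{-2M\sum_ae_a\xi_a^2}$ on an ordered domain, with all charges equal to $1$ except for one charge $e$ at position $\xi$:
\begin{itemize}
\item $e=1$: the weight $\Phi_M^2$;
\item $e=\frac12$: the weight $\Phi_M(\bm x)\Phi_{M-1}(\bm x\setminus x_j)$;
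\item $e=2$: the weight $(\partial_i\Phi_M)^2$ at $x_i=x_{i+1}$, where the pair is one integration variable but is counted twice in $X$.
\end{itemize}
We denote the normalized averages by $\langle\cdot\rangle_e$.

Put $\psi=U_{m-1}$, $D\psi(\xi,\xi')=[\psi(\xi)-\psi(\xi')]/(\xi-\xi')$ and $Y=\sum_ae_a\delta_{\xi_a}-M\mu$. The Chebyshev identities $\int D\psi(\xi,\cdot)\,d\mu=2\xi\psi-2T_m$ and $\int(\xi\psi+T_m)\,d\mu=0$ give
\begin{equation}
\mathcal W^{-1}\sum_a\partial_{\xi_a}[\psi(\xi_a)\mathcal W]=-4MY(T_m)+(Y\otimes Y)(D\psi)+(1-e^2)\psi'(\xi).
\end{equation}
Here $Y=X$ for $e=1,2$, and $Y=X-\frac12\delta_\xi$ for $e=\frac12$. We multiply by $F(t)\varphi(\xi)\mathcal W$, with $F$ a polynomial, and integrate by parts. There are no boundary terms, because $\mathcal W$ vanishes on the boundary. Using $T_l'=lU_{l-1}$ and $\int U_{m-1}U_{l-1}\,d\mu=\delta_{ml}$, we find
\begin{align}
\langle t_mF\rangle_1&=\langle\mathcal T_mF\rangle_1,\label{L1}\\
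\langle t_mF\varphi\rangle_{1/2}&=\big\langle\varphi\,[\mathcal T_m+\tfrac12T_m(\xi)]F\big\rangle_{1/2}+\frac1{4M}\big\langle F\,[(\psi\varphi)'-\varphi X(D\psi(\xi,\cdot))]\big\rangle_{1/2},\label{Lh}\\
\langle t_mF\varphi\rangle_2&=\langle\varphi\,\mathcal T_mF\rangle_2+\frac1{4M}\big\langle F\,(\psi\varphi'-3\psi'\varphi)\big\rangle_2,\label{L2}
\end{align}
where, with $\partial_l=\partial/\partial t_l$,
\begin{equation}
\mathcal T_mF=\frac m4\,\partial_mF+\frac1{4M}\Big[\sum_l l\,X(\psi U_{l-1})\,\partial_lF+(X\otimes X)(D\psi)\,F\Big].
\end{equation}
Each right-hand side has lower degree in $t$ than $t_mF$. Fixing for each monomial the variable to be removed, we therefore eliminate all the $t_m$ in finitely many steps, with coefficients polynomial in $1/M$.

\textit{Basis.} At $1/M=0$, Eq.~\eqref{L1} is the integration-by-parts rule for independent centered Gaussians of variance $m/4$, whose average we call $\mathbb E$. The Hermite products $\mathcal H_\lambda=\prod_m{\rm He}_{r_m}(2t_m/\sqrt m)/\sqrt{r_m!}$ are orthonormal for $\mathbb E$. The manifolds $0,\dots,n$ together consist of $\Phi_M$ times the polynomials in $t$ of degree at most $n$. Gram--Schmidt orthogonalization of the $\mathcal H_\lambda$ for $\langle\cdot\rangle_1$, in order of increasing degree, thus gives a basis of each manifold with $S_\lambda=\mathcal H_\lambda+O(1/M)$ coefficient by coefficient.

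\textit{Form factors.} Take $M=N+1$ and apply Eq.~\eqref{Lh} with $\varphi=e^{ikx}$ times a polynomial. The recursion preserves this class and does not involve $j$, which proves Eq.~\eqref{red}. The derivative of the exponential contributes $ik\varphi/(2\sqrt{2M})=[iq/2+O(1/N)]\varphi$ to $\varphi'/4M$. At leading order, Eq.~\eqref{Lh} is then the Gaussian rule with $t_m$ shifted by $\frac12(T_m+iqU_{m-1})$. The average of ${\rm He}_r$ over a unit Gaussian shifted by $z$ is $z^r$, which gives Eq.~\eqref{Pi}.

\textit{Couplings.} Since $\Phi_M$ vanishes at $x_i=x_{i+1}$, we have $(\hat J_i)_{\lambda\lambda'}=J_i\langle S_\lambda S_{\lambda'}\rangle_2$. Equation~\eqref{L2} replaces any $F$ by a polynomial in $\xi$, independent of $i$, of the form $\langle F\rangle_1+\ell_F(\xi)/M+O(M^{-2})$. Subtracting Eq.~\eqref{L1} shows that $\ell_{t_mF}=\frac m4\ell_{\partial_mF}-\frac34U'_{m-1}\mathbb EF$ and $\ell_1=0$. The solution is
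\begin{equation}
\ell_F=-\frac34\sum_mU'_{m-1}(\xi)\,\mathbb E\,\partial_mF .
\end{equation}
This vanishes for $F=\mathcal H_\lambda\mathcal H_{\lambda'}$ when both factors have degree $n$, because the derivative of one factor has lower degree and is orthogonal to the other. Hence
\begin{equation}
|(\hat J_i)_{\lambda\lambda'}-J_i\delta_{\lambda\lambda'}|\le CM^{-2}J_i\langle1+\xi^{2n}\rangle_2 .\label{Jdiff}
\end{equation}

Let $\phi_a$ be the oscillator orbitals and $\varrho_M=\sum_{a<M}\phi_a^2$. The short-distance limit of the free-fermion pair correlation gives
\begin{equation}
g\sum_iJ_i\langle\varphi\rangle_2=\int dx\,\varphi\sum_{0\le a<b<M}(\phi_a\phi_b'-\phi_a'\phi_b)^2,\label{contact}
\end{equation}
and the last sum is at most $\varrho_M\sum_{a<M}\phi_a'^2$. Mehler's formula at inverse temperature $1/M$ and the ladder operators give
\begin{equation}
\varrho_M\le C\sqrt M,\qquad\sum_{a<M}\phi_a'^2\le2M\varrho_{M+1},\qquad\int dx\,\xi^{2n}\varrho_{M+1}\le CM.\label{rho}
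\end{equation}
The sum of Eq.~\eqref{Jdiff} over $i$ is therefore at most $CM^{1/2}/g$, which is Eq.~\eqref{dec}. Equations~\eqref{contact} and~\eqref{rho} also give a bound needed below,
\begin{equation}
\mathcal J_{M+1}-\mathcal J_M=\frac1g\sum_{a<M}\int dx\,(\phi_a\phi_M'-\phi_a'\phi_M)^2\le\frac{CM^{3/2}}g .\label{incr}
\end{equation}

\section{Ground-manifold form factor: Bulk of the cloud}\label{appB}

Let $\mathcal N_x$ be the number of particles to the left of $x$, and let $\langle\cdot\rangle$ be the average over $\Phi_N^2$, which is the Gaussian unitary ensemble. For $\alpha=1,4$ define
\begin{equation}
b_j(x)=K_\alpha\,e^{-\alpha x^2/2}\Big\langle\delta_{\mathcal N_x,\,j-1}\prod_{a=1}^N|x-x_a|^\alpha\Big\rangle,
\end{equation}
with $K_1=c_N^{-1/2}$, $K_4=(c_Nc_{N+1})^{-1}$ and $c_N=\sqrt\pi\,N!/2^N$. Then $b_j=f_j$ for $\alpha=1$, and $\int b_j\,dx=gJ_j^{(N+2)}$ for $\alpha=4$. As in Ref.~\cite{Patu2}, we work with the generating function in $j$.

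We use Charlier's Fisher--Hartwig asymptotics~\cite{Charlier} (Theorem 1.1 there, for the Gaussian potential and one singularity). For real $s$, $\beta=s/2\pi i$ and $x=R\xi$,
\begin{multline}
\Big\langle e^{s\mathcal N_x}\prod_a\Big|\frac{x-x_a}R\Big|^\alpha\Big\rangle=e^{N\alpha(\xi^2-1/2-\ln2)+sI(\xi)}\,\big(2N\sqrt{1-\xi^2}\big)^{\alpha^2/4}\,[8N(1-\xi^2)^{3/2}]^{-\beta^2}\\
\times\frac{G(1+\frac\alpha2+\beta)G(1+\frac\alpha2-\beta)}{G(1+\alpha)}\Big[1+O\Big(\frac{\ln N}N\Big)\Big],
\end{multline}
where $I(\xi)=N\mu([-1,\xi])+\frac\alpha{2\pi}\arcsin\xi$. The error is uniform for bounded $s$ and for $\xi$ in compact subsets of $(-1,1)$. All estimates in this appendix are uniform on such subsets. With $\rho(\xi)=R\sqrt{1-\xi^2}/\pi$, Stirling's formula gives
\begin{gather}
\sum_je^{s(j-1)}b_j(x)=B_\alpha(\xi)\,e^{sI(\xi)}\,\Xi(\beta,\xi)\,[1+O(\ln N/N)],\label{FH}\\
B_1=\frac{G(\frac32)^2}{\sqrt\pi}(1-\xi^2)^{1/8},\qquad B_4=\frac{\pi^2}3\rho^4,\qquad
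\Xi=\frac{G(1+\frac\alpha2+\beta)G(1+\frac\alpha2-\beta)}{G(1+\frac\alpha2)^2\,[8N(1-\xi^2)^{3/2}]^{\beta^2}}.
\end{gather}

\textit{Continuation to imaginary $s$.} To extract $b_j$ we need $s=iQ$ for all $|Q|\le\pi$. By Andr\'eief's identity,
\begin{equation}
\phi(s)\equiv\frac{\sum_je^{s(j-1)}b_j}{\sum_jb_j}=\prod_{a=1}^N(1-p_a+p_ae^s).\label{bern}
\end{equation}
The $p_a\in[0,1]$ are the eigenvalues of the indicator of $(-\infty,x)$, compressed to the polynomials of degree below $N$ with weight $|x-y|^\alpha e^{-y^2}$.

By Eq.~\eqref{FH}, $\phi(1)\phi(-1)=\prod_a[1+2(\cosh1-1)p_a(1-p_a)]$ is at most a power of $N$. Hence $\sum_ap_a(1-p_a)=O(\ln N)$. On compact subsets of the strip $|{\rm Im}\,s|<\pi$ we have $|\ln(1-p+pe^s)-ps|\le Cp(1-p)$. Thus $\ln\phi(s)=s\sum_ap_a+O(\ln N)$, and setting $s=1$ gives $\sum_ap_a=I+O(\ln N)$.

The function $E(s)=\ln\phi(s)-sI-\ln\Xi$ is therefore analytic in the strip. It is $O(\ln N)$ on compact subsets and $O(\ln N/N)$ on bounded real intervals. We apply the two-constants theorem~\cite{Ransford} in the rectangle $|{\rm Re}\,s|<T$, $0<{\rm Im}\,s<\pi-1/T$. The harmonic measure of its real side, seen from $iQ$, tends uniformly to $1-Q/\pi$ as $T\to\infty$. So for any fixed $Q_1<\pi$,
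\begin{equation}
E(iQ)=O(N^{-1+|Q|/\pi+\eta}),\qquad|Q|\le Q_1 .
\end{equation}
With $\beta=Q/2\pi$ we have $\Xi=O(N^{-\beta^2})$, so the error in $\phi(iQ)$ is $O(N^{-(1-|\beta|)^2+\eta})$. By Eq.~\eqref{bern}, $|\phi(iQ)|$ decreases with $|Q|$ on $[0,\pi]$. For $Q_1\le|Q|\le\pi$, both $\phi$ and $\Xi$ are then $O(N^{-Q_1^2/4\pi^2})$. Choosing $Q_1$ close to $\pi$ yields
\begin{equation}
\phi(iQ)=e^{iQI(\xi)}\,\Xi(Q/2\pi,\xi)+O(N^{-1/4+\eta}),\qquad|Q|\le\pi.\label{circle}
\end{equation}

\textit{Fourier inversion.} From now on $\xi_j$ denotes the solution of $I(\xi_j)=j-1$. Put $\rho_j=\rho(\xi_j)$, $Q_j=k/\rho_j$ and $y=I(\xi)-j+1$. Let $\zeta$ be a smooth even cutoff with $0\le\zeta\le1$, equal to $1$ on $[-\pi,\pi]$ and supported in $[-2\pi,2\pi]$. In the window $|y|\le N^\eta$ we have $\xi-\xi_j=O(N^{-1+\eta})$, and Eq.~\eqref{circle} gives
\begin{equation}
\frac{b_j(x)}{B_\alpha(\xi_j)}=\int\frac{dQ}{2\pi}\,\zeta(Q)\,\Xi(Q/2\pi,\xi_j)\,e^{iQy}+O(N^{-1/4+\eta}).\label{window}
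\end{equation}

At $y=0$ this ratio is of order $1/\sqrt{\ln N}$. Equation~\eqref{FH} at $s=\pm1$ gives
\begin{equation}
b_j(x)\le B_\alpha(\xi)\,N^Ce^{-|y|},\label{chern}
\end{equation}
so the ratio is smaller than any power of $N$ at both ends of the window. Moreover, $b_j$ is a marginal of a log-concave function on a convex domain, and is thus log-concave~\cite{Prekopa}. It therefore continues to decay at least exponentially along the whole real line. The region outside the window contributes less than any power of $N$ to the integral of $b_j$ against a polynomial.

Inside the window, $dx=\rho_j^{-1}[1+O(N^{-1+\eta})]\,dy$ and $kx=kR\xi_j+Q_jy+O(N^{-1+2\eta})$. The $Q$-derivatives of $\zeta\,\Xi$ are bounded by powers of $\ln N$, so the $y$-integral of the main term of Eq.~\eqref{window} can be extended to the real line. Fourier inversion then gives, for any polynomial $\Pi$ with bounded degree and coefficients and after renaming $\eta$,
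\begin{equation}
\int dx\,e^{ikx}\Pi(\xi)b_j(x)=\frac{B_\alpha(\xi_j)}{\rho_j}\,e^{ikR\xi_j}\Big[\zeta(Q_j)\,\Xi(Q_j/2\pi,\xi_j)\,\Pi(\xi_j)+O(N^{-1/4+\eta})\Big].\label{bulk}
\end{equation}
For $\alpha=1$ this determines $u_j^\lambda$. For $\alpha=4$ and $k=0$ it gives the familiar local-density couplings~\cite{Deu,YP}, with the accuracy that we need:
\begin{equation}
J_j^{(M)}=J_c(1-\xi_j^2)^{3/2}\,[1+O(N^{-1/4+\eta})],\qquad M=N+O(1).\label{lda}
\end{equation}
Here we used that changing $\alpha$, or changing $N$ by a bounded amount, moves $\xi_j$ by only $O(1/N)$.

\section{Ground-manifold form factor: Edges of the cloud}\label{appC}

We show that for each $q\ne0$ there is a $\delta>0$ such that
\begin{equation}
u_j^\lambda=O(N^{-2})\quad\text{uniformly for }|\xi_j|\ge1-\delta.\label{edge}
\end{equation}
The method is the complex translation of McBryan and Spencer~\cite{MS}. Take $k>0$ and $\alpha=1$, and set
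\begin{equation}
L=\delta R,\qquad r(x)=\max(|x-R\xi_j|,N^{1/3}),\qquad h(x)=\frac{24}k\max\Big(\ln\frac L{r(x)},0\Big).
\end{equation}
By Eq.~\eqref{red}, $u_j^\lambda$ is an ordered integral of the entire function $e^{ikx_j}\Pi_\lambda\Phi_{N+1}\Phi_N$. It is unchanged if all variables are moved, in the same order, to the curve $x+ih(x)$. Bounding the Vandermonde factors, the Gaussians and the Jacobian with $1+z\le e^z$ gives
\begin{equation}
|u_j^\lambda|\le C\int e^{-kh(x_j)+\mathcal E}\Big(1+\frac{|x_j|}R\Big)^n\Phi_{N+1}\Phi_N,\qquad\mathcal E=\frac12\sum_{a,b}Dh(x_a,x_b)^2+\sum_ah(x_a)^2,
\end{equation}
where $Dh(x,x)=h'(x)$. Since $|h'|\le24/(kN^{1/3})$, every configuration has $\mathcal E\le CN^{1/3}$.

Let $\mathcal G$ be the event that $|x_a-R\xi_a|\le N^{1/4}$ for all $a$. Under $\Phi_{N+1}^2$, each $x_a$ is a $1$-Lipschitz function of a Gaussian matrix, so it deviates from its median by more than $d$ with probability at most $2e^{-d^2}$. Eigenvalue rigidity~\cite{EYY} gives $\max_a|x_a-R\xi_a|\to0$ in probability, which locates the medians. Hence $\mathcal G$ fails with probability at most $e^{-c\sqrt N}$.

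Write $r_a=r(x_a)$. On $\mathcal G$, at most $C\sqrt\delta Rr$ particles have $r_a\le r$, for any $N^{1/3}\le r\le2L$, because the density in this region is at most $C\sqrt\delta R$. For $r_a\le r_b$,
\begin{equation}
|Dh(x_a,x_b)|\le\frac{24}k\,\frac{\ln(r_b/r_a)}{r_b-r_a}\le\frac Ck\,r_a^{-1/4}r_b^{-3/4}.
\end{equation}
The pairs with $r_b\le2L$ thus contribute to $\mathcal E$ at most
\begin{equation}
\frac C{k^2}\sum_{r_b\le2L}r_b^{-3/2}\sum_{r_a\le r_b}r_a^{-1/2}\le\frac{C\sqrt\delta R}{k^2}\sum_{r_b\le2L}r_b^{-1}\le\frac{C_0\delta}{q^2}\ln N,
\end{equation}
with $C_0$ an absolute constant. The same count gives $\sum_ah(x_a)^2=O(1)$. The pairs with $r_b>2L$ contribute at most $(N+1)L^{-2}\sum_ah(x_a)^2=O(1)$. For $\delta\le q^2/C_0$, on $\mathcal G$ we therefore have $e^{\mathcal E}\le CN$ and $e^{-kh(x_j)}=(N^{1/3}/L)^{24}\le CN^{-4}$.

For any event $\mathcal S$, the Cauchy--Schwarz inequality with the weight $1+|x_j|$ gives
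\begin{equation}
\int_{\mathcal S}(1+|x_j|/R)^n\,\Phi_{N+1}\Phi_N\le C\sqrt N\,{\rm Prob}(\mathcal S)^{1/4}.
\end{equation}
Applying this to $\mathcal G$ and its complement, we obtain $|u_j^\lambda|\le C\sqrt N\,(N^{-3}+e^{CN^{1/3}-c\sqrt N/4})$. This proves Eq.~\eqref{edge}.

\section{Bosonic line shape}\label{appD}

By Eq.~\eqref{dec}, replacing $\hat H_n^{(N+1)}$ by copies of $\hat H_0^{(N+1)}$ changes the left-hand side of Eq.~\eqref{main} by at most $CJ_c|\tau|\,\|v_n\|^2/N$. The case $\tau=0$ below gives $\|v_n\|=O(1)$, so this is within the stated error.

For symmetric $\chi$, the exchanges permute the states $a_j^\dagger\chi$, and $\langle a_j^\dagger\chi|a_l^\dagger\chi\rangle=(1-\nu)\delta_{jl}+\nu$. On the coefficients of these states, $\hat H_0^{(N+1)}-E_\chi-\epsilon_{\rm th}$ acts as
\begin{equation}
(\mathcal Lu)_j=J_{j-1}(u_j-u_{j-1})+J_j(u_j-u_{j+1}),\qquad J_0=J_{N+1}=0.
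\end{equation}
Since $\mathcal L$ annihilates constants, the quantity to evaluate is
\begin{equation}
\sum_\lambda\Big[(1-\nu)\,\langle u^\lambda,e^{-i\mathcal L\tau}u^\lambda\rangle+\nu\,\Big|\sum_ju_j^\lambda\Big|^2\Big].\label{split}
\end{equation}

\textit{Second term.} Let $\vartheta$ be smooth, compactly supported in $(-1,1)$, and equal to $1$ for $|\xi|\le1-\delta$. By Eq.~\eqref{edge}, $\sum_ju_j^\lambda=\sum_j\vartheta(\xi_j)u_j^\lambda+O(1/N)$. Equations~\eqref{FH} and~\eqref{chern} give $\sum_j\vartheta(\xi_j)f_j(x)=\vartheta(\xi)B_1(\xi)+O(\ln N/N)$ in the bulk, and the remaining $x$ are negligible by Appendix~\ref{appB}. The smooth term has a negligible integral against $e^{ikx}=e^{2iNq\xi}$. So $\sum_ju_j^\lambda=O(N^{-1/2}\ln N)$, and its square is within the error of Eq.~\eqref{main}.

\textit{First term.} Let $\Pi_\lambda^\infty$ be the leading term of Eq.~\eqref{Pi} and $\beta=q/(2\sqrt{1-\xi^2})$. Define
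\begin{equation}
\tilde u_j(\tau)=\frac{z(\xi_j)}R\,e^{ikR\xi_j-i\Omega(\xi_j)\tau},\qquad z(\xi)=\frac{\pi B_1(\xi)}{\sqrt{1-\xi^2}}\,\zeta(2\pi\beta)\,\Xi(\beta,\xi)\,\Pi_\lambda^\infty(\xi,q).
\end{equation}
The function $z$ has compact support in $(-1,1)$, and we take $\delta$ small enough that it lies in $|\xi|<1-\delta$. It satisfies $|z|\le CN^{-q^2/4}$ and $|z'|\le CN^{-q^2/4}\ln N$. Equations~\eqref{bulk} and~\eqref{edge} give $\|u^\lambda-\tilde u(0)\|=O(N^{-1/4+\eta})$, and $\|\tilde u\|=O(N^{-q^2/4})$.

Using $kR(\xi_{j\pm1}-\xi_j)=\pm Q_j+O(1/N)$ and Eq.~\eqref{lda}, we find
\begin{equation}
\|(i\partial_\tau-\mathcal L)\tilde u(\tau)\|\le CJ_cN^{-q^2/4}\big(N^{-1/4+\eta}+J_c|\tau|/N\big).
\end{equation}
For $J_c|\tau|\le N^{q^2/4}$, Duhamel's formula gives $\|e^{-i\mathcal L\tau}u^\lambda-\tilde u(\tau)\|=O(N^{-1/4+\eta})$. We take the scalar product with $u^\lambda$ and replace the Riemann sum by an integral:
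\begin{equation}
\langle u^\lambda,e^{-i\mathcal L\tau}u^\lambda\rangle=\frac1\pi\int d\xi\,\sqrt{1-\xi^2}\,|z(\xi)|^2e^{-i\Omega(\xi)\tau}+O\big(N^{-(1+q^2)/4+\eta}\big).
\end{equation}
The region $\xi^2>1-q^2$, where $|\beta|>1/2$, contributes $O(N^{-1/2})$. Elsewhere $\zeta=1$. Finally,
\begin{equation}
\sum_ns^n\sum_{\lambda\vdash n}|\Pi_\lambda^\infty|^2=\exp\sum_{m\ge1}\frac{s^m}m\big(T_m^2+q^2U_{m-1}^2\big).
\end{equation}
For $\xi=\cos\theta$, the bracket equals $\frac12+2\beta^2+(\frac12-2\beta^2)\cos2m\theta$. Summing over $m$ gives Eq.~\eqref{Z} and completes the proof of Eq.~\eqref{main}.

\textit{Limit.} Put $\xi=y/(|q|\sqrt{\ln N})$. Since $Z_n(0)>0$, the ratio $w_n(\xi)/w_n(0)$ tends to $e^{-y^2/2}$ and is bounded by $Ce^{-y^2/2}$. Dominated convergence gives Eq.~\eqref{W}. Expanding Eq.~\eqref{Om} gives $[\Omega(0)-\Omega(\xi)]/\gamma\to y^2$. Equation~\eqref{main} at times of order $1/\gamma$ then shows that the characteristic function of $\Delta/\gamma$ tends to that of the square of a unit Gaussian. This is Eq.~\eqref{shape}.

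\section{Monotonicity of the couplings and confinement of the weight}\label{appE}

\textit{Monotonicity.} By Eq.~\eqref{J}, the gap $d_i=x_{i+1}-x_i$ satisfies
\begin{equation}
{\rm Prob}(d_i<d)=\tfrac13\,gJ_i^{(M)}d^3+o(d^3),\qquad d\to0,\label{gap}
\end{equation}
under $\Phi_M^2$. We compare gaps by a coupling known for Dyson Brownian motion~\cite{Tsai,AH}. The process $dx_a=dB_a+\partial_a\ln\Phi_M\,dt$, driven by independent Brownian motions $B_a$, has no collisions, and its law converges to $\Phi_M^2$~\cite{AGZ}. The drift of $d_i$ is
\begin{equation}
\frac2{d_i}-d_i-\sum_{b\ne i,i+1}\frac{d_i}{(x_i-x_b)(x_{i+1}-x_b)}.\label{drift}
\end{equation}
Run the processes with $M$ and $M+1$ particles using the same $B_1,\dots,B_M$, and start with $d_i^{(M)}>d_i^{(M+1)}$ for all $i<M$. The noise cancels in the differences $d_i^{(M)}-d_i^{(M+1)}$, so they are differentiable.

Suppose that one difference vanishes for the first time. At that time, every term of the sum in Eq.~\eqref{drift} is at least as large for $M+1$ particles as for $M$, and there is one additional positive term. The difference then has a strictly positive derivative, which is impossible at a first zero. The ordering of the gaps thus persists. Letting $t\to\infty$ and using Eq.~\eqref{gap} gives the first inequality of Eq.~\eqref{mono}. The second follows by reflection.

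Adding $\delta N$ particles at each end moves any bond into the bulk of a larger cloud, where Eq.~\eqref{lda} applies. Since $\delta$ is arbitrary,
\begin{equation}
\max_iJ_i^{(M)}\simeq J_c,\qquad M=N+O(1).\label{max}
\end{equation}

\textit{Confinement.} Consider chains of $M$ and $M+1$ sites, with $M=N$ for addition and $M=N-1$ for removal. Let $K_{n,j}$ denote $\hat H_n^{(M)}$ acting on the sites of the longer chain other than $j$. Then $K_{n,j}a_j^\dagger=a_j^\dagger\hat H_n^{(M)}$ and $a_jK_{n,j}=\hat H_n^{(M)}a_j$.

The difference $\hat H_0^{(M+1)}-K_{0,j}$ contains at most three bonds near $j$. Its other terms have coefficients $J_i^{(M+1)}-J_i^{(M)}$ to the left of $j$ and $J_{i+1}^{(M+1)}-J_i^{(M)}$ to the right. By Eq.~\eqref{mono}, each of these two families is nonnegative and sums to at most $\mathcal J_{M+1}-\mathcal J_M$. By Eqs.~\eqref{incr} and~\eqref{max}, the norms of all the terms add up to at most $CJ_c$.

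Let $\bm u_j$ be the orbital vector with components $u_j^\lambda$, and define
\begin{align*}
\text{addition:}&\quad A=1\otimes K_{0,j},&A+V&=\hat H_n^{(N+1)},&\psi_j&=\bm u_j\otimes a_j^\dagger\chi;\\
\text{removal:}&\quad A=1\otimes\hat H_0^{(N)},&A+V&=K_{n,j},&\psi_j&=\bm u_j\otimes\chi .
\end{align*}
In both cases $A\psi_j=E_\chi\psi_j$. By the previous paragraph and Eq.~\eqref{dec}, $V$ is a sum of terms $O$, each an orbital matrix times a two-spin operator, whose norms add up to at most $CJ_c$.

We now use the nested-commutator estimate of Ref.~\cite{AKL}. Each site belongs to at most two bonds of $A$, and each commutator with a bond enlarges the support by at most one site. The $r$-fold commutator of $O$ with $A$ therefore has norm at most $(r+1)!\,(C_1J_c)^r\|O\|$, with $C_1$ absolute. It follows that $\|e^{sA}Oe^{-sA}\|\le4\|O\|$ for $|s|\le s_0=1/(2C_1J_c)$.

The operator $\mathcal U(s)=e^{s(A+V)}e^{-sA}$ obeys $\mathcal U'=\mathcal U\,e^{sA}Ve^{-sA}$, so Gr\"onwall's inequality gives $\|\mathcal U(\pm s_0)\|\le C$. Hence $\|e^{\pm s_0(A+V-E_\chi)}\psi_j\|\le C\|\bm u_j\|$. For removal we then apply $a_j$, which has norm one. Summing over $j$ gives
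\begin{equation}
\big\|e^{\pm s_0(\hat H_n-E_\chi)}v_n\big\|\le C\sum_j\|\bm u_j\|,\label{expm}
\end{equation}
where $\hat H_n$ is the Hamiltonian of the final manifold.

The Cauchy--Schwarz inequality with the weight $1+x_j^2/R^2$ gives
\begin{equation}
\Big(\sum_j|u_j^\lambda|\Big)^2\le\pi R\,\Big\langle\sum_j\big(1+x_j^2/R^2\big)\Big\rangle\le CN^{3/2}
\end{equation}
for every $k$. The average is over the orbital state with $M+1$ particles, and the last step is the virial theorem. Markov's inequality applied to Eq.~\eqref{expm} proves Eq.~\eqref{tail}, with $c=1/C_1$.

\section{Spin bandwidths}\label{appF}

By Eq.~\eqref{dec}, the levels of each spin symmetry sector lie within $O(J_c/N)$ of those for $n=0$. It is therefore enough to treat $n=0$.

For bosons the band is the spectrum of $\mathcal L$. Its lowest eigenvalue is $0$, and $\mathcal L\le4\max_iJ_i$. By Eq.~\eqref{lda}, an alternating vector on the $\sqrt N$ central sites has energy $4J_c[1+o(1)]$. Together with Eq.~\eqref{max}, this gives $\Delta\omega_{\rm B}\simeq4J_c$.

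For balanced spin-$1/2$ fermions the initial state is a singlet, so the final states have total spin $1/2$ on $M=N\pm1$ sites. This sector contains the ground state of the chain~\cite{LM}. A uniform chain $-\sum_i(1-\hat P_{i,i+1})$ of $B$ sites has ground-state energy $-2B\ln2+o(B)$~\cite{Hulthen}.

Cut the trapped chain into blocks of $B$ sites. By Eqs.~\eqref{lda} and~\eqref{max}, removing the bonds between blocks changes the Hamiltonian by $O(NJ_c/B)$ in norm, and making the couplings uniform in each block changes it by $o(NJ_c)$. Letting $N\to\infty$ and then $B\to\infty$, we find the bottom of the band at
\begin{equation}
E_{\min}\simeq-2\ln2\;NJ_c\int(1-\xi^2)^{3/2}\,d\mu=-\frac{64\ln2}{15\pi}\,NJ_c .
\end{equation}

For the top of the band, symmetrize the spins of the first $(M+1)/2$ sites and those of the last $(M-1)/2$ sites, and couple the two blocks to total spin $1/2$. Only the bond between the blocks contributes, so this state has energy at least $-2\max_iJ_i$. Since $\hat H_0^{(M)}\le0$, the top of the band lies within $O(J_c)$ of zero. This proves Eq.~\eqref{bw}.

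\end{document}
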